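\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\H{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ah}{\mathrm{AH}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
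\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}

\title[The trace of the deformed Heisenberg category]{Fock space and the trace of the deformed Khovanov Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis, Lauda, Licata, Samuelson and Sussan identified the trace of the $q$-deformed Heisenberg category with half of a central extension of the elliptic Hall algebra, specialized at $\sigma=\bar\sigma^{-1}=q$. We give a short proof of their theorem which uses no skein theory and checks no commutation relation by diagrams. The size of the trace is bounded from above by setting $q=1$ in the affine Hecke algebras, and from below by the action on symmetric functions. The bounds agree, so the action is faithful, and the relations can be read off from the operators.
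\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $\Bbbk$-linear monoidal category $\mathcal C$ determines an algebra, its \emph{trace}
\[
\Tr(\mathcal C):=\Big(\bigoplus_{X}\End_{\mathcal C}(X)\Big)\Big/\operatorname{span}\{fg-gf\mid f\colon X\to Y,\ g\colon Y\to X\},
\]
with product $[f][g]=[f\otimes g]$. When $\mathcal C$ is defined by diagrams, spanning sets for the trace are usually easy to find, while commutators can be hard to compute. This paper shows that for the $q$-deformed Heisenberg category the commutators need not be computed in the trace at all.

Throughout, $q$ is an indeterminate, $\Bbbk=\C(q^{1/2})$, and $\{d\}=q^{d/2}-q^{-d/2}$. We put $\bZ^*=\Z^2\setminus\{0\}$ and $\bZ^{\geq}=\{(a,b)\in\bZ^*\mid b\geq0\}$.

\subsection{The Heisenberg category}

Licata and Savage \cite{LS13} deformed Khovanov's Heisenberg category \cite{Kh} to a category $\H$ modelled on induction and restriction for Hecke algebras. Its trace was determined in \cite{CLLSS}.

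\begin{theorem}[{\cite[Theorem 1.1]{CLLSS}}]\label{thm:pres}
The algebra $\Tr(\H)$ is presented by generators $w_\bx$, $\bx\in\bZ^{\geq}$, and relations
\begin{equation}\label{eq:R}
[w_\bx,w_\by]=
\begin{cases}
-a&\text{if }\bx=(a,b)=-\by,\\
-\{\det(\bx\,\by)\}\,w_{\bx+\by}&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

The generators in \cite{CLLSS} have denominators $q^k-1$, and the dimension counts there are made for generic $q$. Accordingly we take the theorem over $\Bbbk$, and we make no claim about special values of $q$.

\subsection{The elliptic Hall algebra}

The elliptic Hall algebra of Burban and Schiffmann \cite{BS12} depends on parameters $\sigma,\bar\sigma$ and has generators $\bu_\bx$ indexed by $\bZ^*$. Let $\bE$ be the specialization of its central extension at $\sigma=\bar\sigma^{-1}=q$ which is recalled in Section \ref{sec:elliptic}. Let $\bE^{\bullet,\geq}$ be the subalgebra generated by the $\bu_\bx$ with $\bx\in\bZ^{\geq}$. The main result of \cite{CLLSS} reads as follows.

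\begin{theorem}[{\cite[Theorem 1.2]{CLLSS}}]\label{thm:main}
There is an algebra isomorphism $\bE^{\bullet,\geq}\cong\Tr(\H)$.
\end{theorem}

\subsection{The comparison}

The original proof identifies one triangular piece of $\Tr(\H)$ with part of the skein algebra of the torus, whose presentation is a theorem of Morton and Samuelson \cite{MS17}. It then reduces \eqref{eq:R} to five families of cross relations and verifies each by diagrams. Mousaaid and Savage \cite{MoS} extended the result to the quantum Heisenberg categories of arbitrary central charge of \cite{BSW}, which we do not treat. Their argument also passes through the skein algebra and a list of cross relations.

Our proof of Theorem \ref{thm:pres} has three steps. First, some well-known operators $W_\bx$ on the ring $\sym$ of symmetric functions satisfy \eqref{eq:R}, and their ordered monomials are linearly independent. Second, $\Tr(\H)$ acts on $\sym$, and each $W_\bx$ with $\bx\in\bZ^{\geq}$ lifts to an element $w_\bx$ of the expected degree. Third, a count at $q=1$ shows that the ordered monomials in the $w_\bx$ exhaust the trace. The action is therefore faithful, and the $w_\bx$ inherit \eqref{eq:R}. Theorem \ref{thm:main} follows because $\bE^{\bullet,\geq}$ has the same presentation, which we prove by a single induction on lattice triangles.

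No result of \cite{CLLSS}, \cite{MS17} or \cite{MoS} is used. Besides standard facts on Hecke algebras and symmetric functions, we quote from \cite{LS13} three local identities, a spanning set for the morphism spaces of $\H$, and the action of $\H$ on Hecke modules. We do not need a basis theorem for $\H$. The representation of the elliptic Hall algebra from \cite{SV13} enters once, to show that the specialization $\bE$ does not collapse.

\subsection{Representations}

The closest precedent for our strategy is the computation at $q=1$ by Cautis, Lauda, Licata and Sussan \cite{CLLS}. Following \cite[Appendix F]{SV13b}, it combines a faithful Fock representation of $W_{1+\infty}$ with a dimension count and with diagrammatic computations. In \cite{CLLSS} a comparison with $q=1$ is also used to count dimensions, but the action on $\sym$ is studied only after the main theorem has been proved. The point of the present paper is that this action and a one-sided dimension estimate already imply the theorem. The sources of the individual ingredients are indicated where they appear.

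Sections \ref{sec:traces} and \ref{sec:hecke} contain preliminaries and the upper bound. Section \ref{sec:sym} introduces the operators $W_\bx$ and gives the lower bound. Section \ref{sec:elliptic}, which is not needed for Theorem \ref{thm:pres}, treats the elliptic Hall algebra. The category $\H$ is recalled in Section \ref{sec:heis}, and both theorems are proved in Section \ref{sec:iso}.

\section{Traces and their representations}\label{sec:traces}

If $X\cong\bigoplus_k X_k$ with inclusions $i_k$ and projections $p_k$, then every $f\in\End(X)$ satisfies
\begin{equation}\label{eq:sum}
[f]=\sum_k[fi_kp_k]=\sum_k[p_kfi_k].
\end{equation}

Suppose that $\mathcal C$ acts by linear endofunctors on a semisimple category whose objects are finite direct sums of simple objects $L_\lambda$ with $\End(L_\lambda)=\Bbbk$.

\begin{lemma}\label{lem:rho}
The algebra $\Tr(\mathcal C)$ acts on the vector space with basis $\{s_\lambda\}$ by
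\[
\rho[f]\,s_\lambda=\sum_\mu\tr\big(f\mid\Hom(L_\mu,XL_\lambda)\big)\,s_\mu,\qquad f\in\End(X).
\]
\end{lemma}

\begin{proof}
The map $\rho$ is well defined because ordinary traces are cyclic. It is multiplicative because, for $f\in\End(X)$ and $g\in\End(Y)$, the isomorphism
\[
\bigoplus_\mu\Hom(L_\nu,XL_\mu)\otimes\Hom(L_\mu,YL_\lambda)\to\Hom(L_\nu,XYL_\lambda),\qquad\alpha\otimes\beta\mapsto X(\beta)\alpha,
\]
intertwines the actions of $f\otimes g$ on the two sides.
\end{proof}

\section{Affine Hecke algebras}\label{sec:hecke}

\subsection{Hecke algebras}

The Hecke algebra $H_n$ has generators $t_1,\dots,t_{n-1}$ satisfying the braid relations and $t_i^2=(q-1)t_i+q$. Over $\Bbbk$ it is split semisimple, with simple modules $L_\lambda$ for $\lambda\vdash n$. Let $\sym$ be the ring of symmetric functions over $\Bbbk$, with Schur functions $s_\lambda$ and power sums $p_a$. The box in row $i$ and column $j$ has content $c(\square)=j-i$. We use two standard facts.
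\begin{enumerate}
\item[(H1)] The multiplicity of $L_\nu$ in $\Ind(L_\lambda\boxtimes L_\mu)$ is the coefficient of $s_\nu$ in $s_\lambda s_\mu$ (see \cite[Theorem 5.7]{WW}).
\item[(H2)] Let $J_{n+1}=\sum_{i=1}^nq^{i-n}t_i\cdots t_n\cdots t_i$. Right multiplication by $1+(1-q^{-1})J_{n+1}$ on $H_{n+1}$ induces the scalar $q^{c(\square)}$ on the summand $L_{\lambda+\square}$ of $H_{n+1}\otimes_{H_n}L_\lambda$ (see \cite{DJ} or \cite[Section 3.3]{Mat}).
\end{enumerate}

\begin{definition}
The \emph{positive affine Hecke algebra} $\ah_n^+$ is obtained from $H_n$ by adjoining commuting elements $x_1,\dots,x_n$ with $t_ix_{i+1}t_i=qx_i$ and $t_ix_j=x_jt_i$ for $j\neq i,i+1$. It is graded by $\deg x_i=1$ and $\deg t_i=0$.
\end{definition}

The first of these relations is equivalent to each of
\begin{equation}\label{eq:slide}
x_it_i=t_ix_{i+1}+(q-1)x_i,\qquad t_ix_i=x_{i+1}t_i+(q-1)x_i.
\end{equation}

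\subsection{Traces of Hecke algebras}

Write $\HH_0(A)=A/[A,A]$. Let $p(n,d)$ be the number of multisets of vectors $(a,b)$, with $a\geq1$ and $b\geq0$, whose sum is $(n,d)$.

\begin{lemma}\label{lem:upper}
The degree $d$ part of $\HH_0(\ah_n^+)$ has dimension at most $p(n,d)$.
\end{lemma}

\begin{proof}
Define $\ah_n^+$ over $\C[q^{\pm1}]$ by the same presentation. By \eqref{eq:slide} it is spanned by the elements $x_1^{k_1}\cdots x_n^{k_n}t_w$, $w\in S_n$. So the degree $d$ part $M$ of its $\HH_0$ is a finitely generated module, and
\[
\dim_\Bbbk(M\otimes\Bbbk)\leq\dim_\C M/(q-1)M.
\]
Since $\HH_0$ commutes with base change, it suffices to prove the bound for $\C[x_1,\dots,x_n]\rtimes S_n$. There $[x_ifw]=[fwx_i]=[x_{w(i)}fw]$ for every polynomial $f$. Hence the class of $x_1^{k_1}\cdots x_n^{k_n}w$ depends only on $w$ and the total exponent on each cycle of $w$. After conjugating by $S_n$, it depends only on the multiset of pairs (length, total exponent) of the cycles.
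\end{proof}

\section{An action on symmetric functions}\label{sec:sym}

\subsection{The operators}

Identify $s_\lambda$ with the semi-infinite wedge $v_{j_1}\wedge v_{j_2}\wedge\cdots$, where $j_i=\lambda_i-i+\frac12$. We view it as a configuration of particles at the sites $j_i\in\Z+\frac12$. The vacuum $s_\emptyset$ occupies the negative sites, and adding a box of content $c$ moves a particle from $c-\frac12$ to $c+\frac12$. For $i\neq j$, let $E_{i,j}$ replace the factor $v_j$ by $v_i$, giving zero if $v_j$ is absent.

\begin{definition}
For $a\neq0$ and $b\in\Z$, let
\[
W_{a,b}=\sum_jq^{b(j+a/2)}E_{j+a,j}.
\]
For $b\neq0$, let $W_{0,b}$ multiply a configuration by
\[
\frac1{\{b\}}+\sum_{j>0\text{ occupied}}q^{bj}-\sum_{j<0\text{ vacant}}q^{bj}.
\]
\end{definition}

Directly from the definition, $W_{-a,b}$ is the transpose of $W_{a,b}$ in the Schur basis, and
\begin{equation}\label{eq:W}
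W_{1,b}\,s_\lambda=\sum_{\square\text{ addable}}q^{bc(\square)}s_{\lambda+\square},\qquad
W_{0,b}\,s_\lambda=\Big(\frac1{\{b\}}+\{b\}\sum_{\square\in\lambda}q^{bc(\square)}\Big)s_\lambda.
\end{equation}
For $a>0$, the operator $W_{a,0}$ is multiplication by $p_a$. This is the Murnaghan--Nakayama rule \cite[I.3, Example 11]{Mac}. These operators and the next lemma are well known; see \cite{OP,NT}.

\begin{lemma}\label{lem:Wrel}
The operators $W_\bx$, $\bx\in\bZ^*$, satisfy \eqref{eq:R}.
\end{lemma}

\begin{proof}
The matrices $D_{a,b}\colon v_j\mapsto q^{b(j+a/2)}v_{j+a}$ satisfy $D_\bx D_\by=q^{-\det(\bx\,\by)/2}D_{\bx+\by}$. Up to an additive constant, $W_\bx$ is the normally ordered action of $D_\bx$ on wedges. This action of matrices with finitely many nonzero diagonals preserves commutators up to additive constants \cite[Lecture 4]{KR}. So \eqref{eq:R} holds up to a constant.

The constant vanishes for degree reasons unless $\bx=(a,b)$ and $\by=(-a,b')$. If $a=0$, both sides of \eqref{eq:R} are zero. Otherwise we may assume $a>0$, and then
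\[
[W_{a,b},W_{-a,b'}]\,s_\emptyset=-\sum_{-a<j<0}q^{(b+b')(j+a/2)}s_\emptyset.
\]
The coefficient is $-a$ if $b+b'=0$, and $-\{a(b+b')\}/\{b+b'\}$ if not. In both cases this agrees with the right side of \eqref{eq:R}.
\end{proof}

\subsection{Linear independence}

Fix any total order on $\bZ^*$. A possibly empty product of elements indexed by $\bZ^*$ is an \emph{ordered monomial} if its indices weakly increase.

\begin{proposition}\label{prop:indep}
The ordered monomials in the $W_\bx$ are linearly independent.
\end{proposition}

\begin{proof}
The idea is to let each factor act on its own particle. Suppose that a nontrivial linear combination vanishes. Call $W_{a,b}$ \emph{moving} if $a\neq0$ and \emph{diagonal} if $a=0$. Among the monomials that occur, consider those with the largest number $r$ of moving factors. Choose one of these, $M$, with the largest total number $n$ of factors. List its indices as $(a_1,b_1),\dots,(a_n,b_n)$, with the moving ones first.

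Let $N$ bound $|a|$ for all factors $W_{a,b}$ of all monomials that occur. Take sites $j_1,\dots,j_n>N$ at mutual distance greater than $2N$. Let $S$ be the configuration obtained from the vacuum by moving its top $n$ particles to the sites $j_i$, and define $S'$ likewise with the sites $j_i+a_i$. Put $z_i=q^{j_i+a_i/2}$.

Consider the coefficient of $S'$ in $M'S$, for a monomial $M'$ that occurs. To pass from $S$ to $S'$ one must vacate $r$ sites and fill $r$ sites, and a moving factor vacates one site and fills one. So the coefficient is zero unless $M'$ has exactly $r$ moving factors. By the spacing of the sites, these must make the moves $j_i\to j_i+a_i$, $i\leq r$, in some order, and no signs arise. A factor $W_{a_i,b}$ making the $i$th move contributes $z_i^b$. A diagonal factor $W_{0,b}$ contributes
\[
\gamma_0+\gamma_1z_1^b+\dots+\gamma_rz_r^b+z_{r+1}^b+\dots+z_n^b,
\]
with scalars $\gamma_i$ independent of $j_1,\dots,j_n$. Thus $M'$ yields a Laurent polynomial in $z_1,\dots,z_n$. The $z_i$ can range independently over infinite sets, so our linear combination of these polynomials is identically zero.

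Now extract the coefficient of $z_1^{b_1}\cdots z_n^{b_n}$. Since $b_i\neq0$ for $i>r$, each of $z_{r+1},\dots,z_n$ must be supplied by a different diagonal factor. If $M'$ contributes, it has at most $n-r$ diagonal factors, so all of them are used in this way. The exponents of $z_1,\dots,z_r$ then come from the moving factors alone. Hence $M'$ has the same factors as $M$, that is, $M'=M$. For $M$ itself the coefficient is a positive integer, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:recog}
Let $A$ be an algebra generated by elements $w_\bx$, $\bx\in\bZ^{\geq}$, which satisfy \eqref{eq:R}. If $A$ acts on $\sym$ with each $w_\bx$ acting as a nonzero multiple of $W_\bx$, then \eqref{eq:R} is a presentation of $A$.
\end{corollary}

\begin{proof}
The algebra presented by \eqref{eq:R} is spanned by ordered monomials and surjects onto $A$. The images of these monomials are independent by Proposition \ref{prop:indep}.
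\end{proof}

\section{The elliptic Hall algebra}\label{sec:elliptic}

\subsection{The definition}

Let $\mathbf K=\C(\sigma^{1/2},\bar\sigma^{1/2})$ and $\tau=(\sigma\bar\sigma)^{-1/2}$, and set
\[
\alpha_n=(1-\tau^{2n})(1-\sigma^n)(1-\bar\sigma^n)/n.
\]
Let $d(\bx)\geq1$ be the greatest common divisor of the entries of $\bx$, and call $\bx$ \emph{primitive} if $d(\bx)=1$. Let $\Delta_{\bx,\by}$ be the triangle with vertices $0$, $\bx$, $\bx+\by$.

We write $\hE$ for the centrally extended elliptic Hall algebra of \cite[Section 1.1]{SV13}, with its central elements specialized to $\kappa_{0,1}=1$ and $\kappa_{1,0}=\tau$. It is the $\mathbf K$-algebra with generators $\bu_\bx$, $\bx\in\bZ^*$, and the following relations.
\begin{enumerate}
\item[(E1)] If $\bx=(a,b)$ and $\by$ are collinear, then $[\bu_\by,\bu_\bx]=\delta_{\bx,-\by}(\tau^a-\tau^{-a})/\alpha_{d(\bx)}$.
\item[(E2)] If $\bx,\by$ are not collinear, $\bx$ is primitive, and $\Delta_{\bx,\by}$ has no interior lattice point, then
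\[
[\bu_\by,\bu_\bx]=\operatorname{sign}(\det(\bx\,\by))\,\tau^{m(\bx,\by)}\,\theta_{\bx+\by}/\alpha_1.
\]
\end{enumerate}
Here $m(\bx,\by)$ is an explicit integer whose value will not matter, and for primitive $\be$
\[
\sum_{k\geq0}\theta_{k\be}z^k=\exp\Big(\sum_{k\geq1}\alpha_k\bu_{k\be}z^k\Big).
\]

\subsection{The specialization}

Let $\cO$ be the localization of $\C[\sigma^{\pm1/2},\bar\sigma^{\pm1/2}]$ at the prime ideal $(\tau-1)$. Its residue field is identified with $\Bbbk$ by $\sigma^{1/2}\mapsto q^{1/2}$ and $\bar\sigma^{1/2}\mapsto q^{-1/2}$.

\begin{definition}
Let $\hE_\cO$ be the $\cO$-subalgebra of $\hE$ generated by the $\bu_\bx$. Put $\bE=\hE_\cO\otimes_\cO\Bbbk$ and $\bw_\bx=\{d(\bx)\}\bu_\bx\in\bE$.
\end{definition}

This is the algebra $\bE$ of \cite{CLLSS}, with scalars extended to $\Bbbk$. Each $\alpha_k$ lies in the maximal ideal of $\cO$, while $\alpha_k/\alpha_1$ is a unit with residue $\{k\}^2/\{1\}^2$. Expanding the exponential gives
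\begin{equation}\label{eq:theta}
\theta_{k\be}/\alpha_1\in(\alpha_k/\alpha_1)\,\bu_{k\be}+\alpha_1\,\cO[\bu_\be,\dots,\bu_{(k-1)\be}].
\end{equation}

\subsection{A presentation of the upper half}

The next proof combines the Jacobi identity computation of Morton and Samuelson \cite{MS17} with the use of interior lattice points by Burban and Schiffmann \cite{BS12}.

\begin{lemma}\label{lem:Erel}
The elements $\bw_\bx$, $\bx\in\bZ^*$, satisfy \eqref{eq:R}.
\end{lemma}

\begin{proof}
The residue of $(\tau^a-\tau^{-a})/\alpha_k$ is $a/\{k\}^2$, so (E1) gives \eqref{eq:R} for collinear pairs. For other pairs put $D=|\det(\bx\,\by)|$. In the situation of (E2), Pick's formula gives $D=d(\by)+d(\bx+\by)-1$. As $d(\by)d(\bx+\by)$ divides $D$, one of these two factors is $1$ and the other is $D$. By \eqref{eq:theta}, relation (E2) then reduces to \eqref{eq:R}.

We treat the general case by induction on $D$. By antisymmetry we may assume $\det(\bx\,\by)=D>0$.

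\emph{Case 1: $\Delta_{\bx,\by}$ has an interior lattice point.} Write it as $\ba=r\bx+s\by$ with $0<s<r<1$, and let $\bb=\bx-\ba$. The five pairs
\[
(\ba,\by),\quad(\bb,\by),\quad(\ba,\bb),\quad(\ba+\by,\bb),\quad(\ba,\bb+\by)
\]
have determinants $A=rD$, $B=(1-r)D$, $C=-sD$, $C-B$ and $C+A$. All are nonzero and smaller than $D$ in absolute value, so these pairs satisfy \eqref{eq:R}. The Jacobi identity gives
\begin{align*}
-\{C\}[\bw_\bx,\bw_\by]&=[[\bw_\ba,\bw_\by],\bw_\bb]+[\bw_\ba,[\bw_\bb,\bw_\by]]\\
&=\big(\{A\}\{C-B\}+\{B\}\{C+A\}\big)\bw_{\bx+\by}=\{C\}\{A+B\}\bw_{\bx+\by}.
\end{align*}
Since $A+B=D$, this is \eqref{eq:R}.

\emph{Case 2: there is no interior lattice point, and $\bx$ or $\by$ is primitive.} Then (E2) applies to $(\bx,\by)$ or to $(\by,\bx)$, because $\bz\mapsto\bx+\by-\bz$ carries $\Delta_{\bx,\by}$ to $\Delta_{\by,\bx}$.

\emph{Case 3: there is no interior lattice point, and neither vector is primitive.} Write $\bx=m\be$ and $\by=n\bff$ with $\be,\bff$ primitive and $m,n\geq2$. The point $\bx-\be+\bff$ is interior unless $m=n=2$. If moreover $\det(\be\,\bff)>1$, there is a lattice point $\bz=r'\be+s'\bff$ with $0<r',s'<1$, and $\be+\bz$ is interior. Hence $\bx=2\be$ and $\by=2\bff$ for a basis $\be,\bff$ of $\Z^2$.

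Repeat the computation of Case 1 with $\ba=\be+\bff$ and $\bb=\be-\bff$. The first three pairs have determinant $\pm2$, and the fifth is $(\ba,\ba)$. The fourth is $(\be+3\bff,\be-\bff)$. It has determinant $-4=-D$ and consists of primitive vectors, so it is covered by Cases 1 and 2.
\end{proof}

It remains to see that no further relations appear in $\bE$. We quote from \cite[Proposition 4.10]{SV13} that $\hE$ acts on symmetric functions over $\mathbf K$ with
\begin{gather*}
\bu_{1,0}=\frac{\bar\sigma^{-1/2}}{1-\sigma^{-1}}\,p_1,\qquad
\bu_{-1,0}=-\frac{\sigma^{-1/2}}{1-\bar\sigma^{-1}}\,\frac{\partial}{\partial p_1},\\
\bu_{0,\pm1}P_\lambda=\pm\Big(\sum_{\square\in\lambda}\sigma^{\mp k(\square)}\bar\sigma^{\mp l(\square)}-\frac1{(1-\sigma^{\mp1})(1-\bar\sigma^{\mp1})}\Big)P_\lambda.
\end{gather*}
Here $k(\square),l(\square)$ are the two coordinates of a box, counted from $0$, and $P_\lambda=P_\lambda(\sigma^{-1},\bar\sigma)$ is the Macdonald polynomial. It has coefficients in $\cO$ and reduces to $s_\lambda$ \cite[VI.4]{Mac}.

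\begin{proposition}\label{prop:Epres}
The algebra $\bE^{\bullet,\geq}$ is presented by the $\bw_\bx$, $\bx\in\bZ^{\geq}$, and the relations \eqref{eq:R}.
\end{proposition}

\begin{proof}
The four elements $\bu_{\pm1,0},\bu_{0,\pm1}$ generate $\hE_\cO$. Indeed, any other primitive vector is a sum $\bx+\by$ of two shorter ones with $\det(\bx\,\by)=1$. A multiple $k\be$ of a primitive vector is the sum of the primitive vectors $\bx$ and $\by=k\be-\bx$, for any $\bx$ with $\det(\bx\,\be)=1$. In both cases (E2) applies, and \eqref{eq:theta} lets us solve inductively for $\bu_{\bx+\by}$ over $\cO$.

These four elements preserve the symmetric functions with coefficients in $\cO$, so $\bE$ acts on $\sym$. We may assume $l(\square)-k(\square)=c(\square)$: the opposite choice of axes amounts to conjugating by $s_\lambda\mapsto s_{\lambda'}$, which commutes with $p_1$ and $\partial/\partial p_1$. Comparing with \eqref{eq:W}, we see that $\bw_{a,b}$ acts as $q^aW_{a,b}$ for the four unit vectors $(a,b)$. Both families satisfy \eqref{eq:R}, so the decompositions above give the same conclusion for all $(a,b)$. Now apply Corollary \ref{cor:recog}.
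\end{proof}

\begin{remark}
If $\bE$ is instead defined by specializing the relations (E1) and (E2), the representation from \cite{SV13} is not needed. The specialized relations are instances of \eqref{eq:R}, so Lemma \ref{lem:Wrel} already supplies the action.
\end{remark}

\section{The $q$-deformed Heisenberg category}\label{sec:heis}

\subsection{Definition of $\H$}

The objects of $\H$ are finite direct sums of words in $\P$ and $\Q$, drawn as upward and downward arrows. Morphisms are $\Bbbk$-linear combinations of oriented one-manifolds immersed in a strip, up to isotopy and local relations. Write $t\colon\P\P\to\P\P$, $t'\colon\P\Q\to\Q\P$ and $t''\colon\Q\P\to\P\Q$ for the crossings, and $\iota\colon\one\to\Q\P$ and $\varepsilon\colon\Q\P\to\one$ for the counterclockwise cup and cap. The local relations are the braid relation for $t$ and
\begin{gather}
t^2=(q-1)t+q,\qquad t''t'=q,\qquad t't''=q-q\,\iota\varepsilon,\qquad\varepsilon\iota=1,\notag\\
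(\varepsilon\otimes1_\P)(1_\Q\otimes t)(\iota\otimes1_\P)=0.\label{eq:curl}
\end{gather}
Relation \eqref{eq:curl} says that the left curl vanishes. The right curl $y\in\End(\P)$ is drawn as a dot. Let $c_k$ and $\tilde c_k$ be the clockwise and counterclockwise circles with $k$ dots.

\subsection{Relations in $\H$}

Call a dotted diagram \emph{reduced} if it has no closed component, no strand crosses itself, and any two strands cross at most once. We use the following facts from \cite[Section 3]{LS13}.
\begin{enumerate}
\item[(L1)] $\Q\P\cong\P\Q\oplus\one$.
\item[(L2)] $(y\otimes1)t=t(1\otimes y)+(q-1)(y\otimes1)+q$.
\item[(L3)] $\tilde c_{k+1}=(q-1)\sum_{i=1}^k\tilde c_ic_{k-i}+q\sum_{i=0}^{k-1}\tilde c_ic_{k-1-i}$ for $k\geq0$. In particular $\tilde c_1=0$.
\item[(L4)] Each morphism space is spanned by reduced diagrams with a product of dotted circles placed on their right.
\end{enumerate}
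The last statement is the spanning half of the basis theorem of \cite{LS13}.

Put $x=1+(1-q^{-1})y$, a rescaling of the star dot of \cite{CLLSS}. Then (L2) becomes the first relation in \eqref{eq:slide}. Numbering strands from the left, we obtain homomorphisms $\ah_n^+\to\End(\P^n)$.

\subsection{Triangular decomposition for $\Tr(\H)$}

Let $T^+_{n,d}\subset\Tr(\H)$ be the image of the degree $d$ part of $\HH_0(\ah_n^+)$, and let $T^+=\sum_{n,d\geq0}T^+_{n,d}$. Juxtaposing diagrams shows that
\begin{equation}\label{eq:graded}
T^+_{n,d}\,T^+_{n',d'}\subset T^+_{n+n',d+d'}.
\end{equation}
Rotation of diagrams by $180^\circ$, written $f\mapsto f^*$, induces an anti-automorphism of $\Tr(\H)$. Put $T^-=(T^+)^*$, and let $T^0$ be the commutative subalgebra generated by the classes of dotted circles.

\begin{lemma}\label{lem:tri}
The products $T^+T^-T^0$ span $\Tr(\H)$.
\end{lemma}

\begin{proof}
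We show that $[f]$ lies in their span for $f\in\End(X)$, by induction on the length of the word $X$. By (L1), $X$ is a direct sum of a word $\P^m\Q^n$ of the same length and of shorter words. By \eqref{eq:sum} we may therefore assume $X=\P^m\Q^n$. By (L4) we may assume that $f$ is a reduced diagram.

Suppose a strand $\gamma$ joins two bottom endpoints. Cut the diagram along a curve which follows the bottom edge, except for a detour just above $\gamma$. A strand meeting the detour crosses $\gamma$ exactly once, so it has an endpoint under $\gamma$. Hence the cut meets the diagram in at most $m+n-2$ points. Thus $f=gh$ factors through a shorter word, and the induction hypothesis applies to $[f]=[hg]$.

Otherwise every strand joins the bottom to the top. An upward and a downward strand then cross an even number of times, hence not at all. So $f=g\otimes h^*$, where $g$ and $h$ are dotted permutation diagrams on $\P^m$ and $\P^n$, and $[f]\in T^+T^-$.
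\end{proof}

\subsection{The Fock space representation}

By \cite[Section 5]{LS13}, $\H$ acts on the direct sum of the categories of finite dimensional $H_n$-modules, with $\P$ acting by induction and $\Q$ by restriction. For an $H_n$-module $M$, the crossing $t$ acts on $H_{n+2}\otimes_{H_n}M$ through right multiplication by $t_{n+1}$. The dot $y$ acts on $H_{n+1}\otimes_{H_n}M$ through right multiplication by $J_{n+1}$. Lemma \ref{lem:rho} gives a representation
\[
\rho\colon\Tr(\H)\to\End(\sym).
\]

For $f\in\End(X)$, cups and caps identify $\Hom(L_\lambda,X^*L_\mu)$ with $\Hom(XL_\lambda,L_\mu)$, and the action of $f^*$ with precomposition by $f$. The latter space is dual to $\Hom(L_\mu,XL_\lambda)$. Therefore
\begin{equation}\label{eq:transpose}
\rho[f^*]\text{ is the transpose of }\rho[f].
\end{equation}

\section{An isomorphism between the elliptic Hall algebra and $\Tr(\H)$}\label{sec:iso}

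\subsection{The isomorphism}

Both theorems follow from the next proposition, which is proved in Sections \ref{sec:strands} and \ref{sec:bubbles}.

\begin{proposition}\label{prop:gens}
There are elements $w_\bx\in\Tr(\H)$, $\bx\in\bZ^{\geq}$, with $\rho(w_\bx)=W_\bx$, such that for any total order the ordered monomials in the $w_{a,b}$ with $a>0$, $a<0$ and $a=0$ span $T^+$, $T^-$ and $T^0$ respectively.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:pres} and \ref{thm:main}]
Order the vectors $(a,b)$ so that those with $a>0$ come first and those with $a=0$ come last. By Lemma \ref{lem:tri} and Proposition \ref{prop:gens}, the ordered monomials in the $w_\bx$ span $\Tr(\H)$. Their images under $\rho$ are independent by Proposition \ref{prop:indep}, so $\rho$ is injective. By Lemma \ref{lem:Wrel} the $w_\bx$ therefore satisfy \eqref{eq:R}, and Corollary \ref{cor:recog} gives Theorem \ref{thm:pres}. By Proposition \ref{prop:Epres}, the assignment $\bw_\bx\mapsto w_\bx$ is then an isomorphism $\bE^{\bullet,\geq}\to\Tr(\H)$.
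\end{proof}

\subsection{Generators involving strands}\label{sec:strands}

We first construct $w_{a,b}\in T^+_{a,b}$ with $\rho(w_{a,b})=W_{a,b}$, for $a\geq1$ and $b\geq0$.

For $a=1$ take $w_{1,b}=[x^b]$. It acts as $W_{1,b}$ by (H2) and \eqref{eq:W}.

For $b=0$, note that $\P^aM=\Ind(M\boxtimes H_a)$, and that the crossings generate all right multiplications on the factor $H_a$. So for each $\mu\vdash a$, some idempotent $e_\mu\in H_a$ projects $\P^aM$ onto a copy of $\Ind(M\boxtimes L_\mu)$. By (H1), $\rho[e_\mu]$ is multiplication by $s_\mu$. Write $p_a=\sum_\mu\chi_\mu s_\mu$ and take $w_{a,0}=\sum_\mu\chi_\mu[e_\mu]$.

For $a\geq2$ and $b\geq1$ take
\[
w_{a,b}=\{(a-1)b\}^{-1}[w_{1,b},w_{a-1,0}].
\]
It lies in $T^+_{a,b}$ by \eqref{eq:graded}, and it acts as $W_{a,b}$ by Lemma \ref{lem:Wrel}.

There are $p(n,d)$ ordered monomials in these elements whose indices sum to $(n,d)$. They lie in $T^+_{n,d}$ and are independent by Proposition \ref{prop:indep}. Since $\dim T^+_{n,d}\leq p(n,d)$ by Lemma \ref{lem:upper}, they span $T^+_{n,d}$. This proves Proposition \ref{prop:gens} for $T^+$ and every order. The case of $T^-$ follows from \eqref{eq:transpose} on setting $w_{-a,b}=w_{a,b}^*$.

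\subsection{Generators involving bubbles}\label{sec:bubbles}

Let $B_k=[\varepsilon(1_\Q\otimes x^k)\iota]\in T^0$. Since $\tilde c_0=1$ and $\tilde c_1=0$, we have $B_0=B_1=1$, and (L3) can be solved recursively for the $c_k$ in terms of the $\tilde c_k$. Hence the $B_k$ generate $T^0$.

The following formula is a $q$-analogue of the description of bubbles by Kerov's transition measure in \cite{KLM}; compare also \cite{BSW}.

\begin{lemma}\label{lem:bubble}
Let $\xi_0,\dots,\xi_r$ and $\eta_1,\dots,\eta_r$ be the values of $q^{c(\square)}$ on the addable and the removable boxes of $\lambda$. Then
\[
\sum_{k\geq1}u^{-k}\rho(B_k)\,s_\lambda=\frac{\prod_j(u-\eta_j)}{\prod_i(u-\xi_i)}\,s_\lambda.
\]
\end{lemma}

\begin{proof}
The $2r+1$ scalars $\xi_i,\eta_j$ are distinct. For a module $M$ and $g\in\End(\P M)$, put $\cl(g)=\varepsilon_M\,\Q(g)\,\iota_M\in\End(M)$. By (H2), $x$ acts on the summands of $\P L_\lambda$ by the scalars $\xi_i$. Let $m_i\in\Bbbk$ be the value of $\cl$ on the projection to the $i$th summand. Then $B_k$ acts on $s_\lambda$ by $\sum_im_i\xi_i^k$, so the series acts by
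\[
G(u)=\sum_i\frac{m_i\xi_i}{u-\xi_i}.
\]
As $B_1=1$, the polynomial $G(u)\prod_i(u-\xi_i)$ is monic of degree $r$. It remains to show that $G(\eta_j)=0$ for each $j$.

Let $\mu$ be obtained from $\lambda$ by removing the $j$th removable box. Choose maps $\phi\colon L_\lambda\to\P L_\mu$ and $\psi\colon\P L_\mu\to L_\lambda$ with $\psi\phi=1$, and set
\[
g=\P(\psi)\,t_{L_\mu}\,\P(\phi)\in\End(\P L_\lambda).
\]
On $\P\P L_\mu$ we have $x_1t=tx_2+(q-1)x_1$ and $x_2\P(\phi)=\eta_j\P(\phi)$. Composing the first identity with $\P(\psi)$ and $\P(\phi)$ gives $(x-\eta_j)g=(q-1)x$. Thus $g=(q-1)x(x-\eta_j)^{-1}$, and $\cl(g)=(1-q)G(\eta_j)$. On the other hand, $\cl(g)=\psi\cl(t_{L_\mu})\phi$ by naturality, and $\cl(t_{L_\mu})$ is a left curl, which vanishes by \eqref{eq:curl}.
\end{proof}

Define $w_{0,k}\in T^0$ for $k\geq1$ by
\[
\sum_{k\geq1}\frac{\{k\}}{k}\,w_{0,k}\,u^{-k}=\log\Big(1+\sum_{k\geq1}B_{k+1}u^{-k}\Big).
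\]
Exponentiating shows that the $w_{0,k}$ generate the commutative algebra $T^0$, so their ordered monomials span it. By Lemma \ref{lem:bubble}, $\{k\}w_{0,k}$ acts on $s_\lambda$ by $\sum_i\xi_i^k-\sum_j\eta_j^k$. By \eqref{eq:W}, this scalar is the diagonal entry at $\lambda$ of $[W_{-1,0},W_{1,k}]$, and that operator equals $\{k\}W_{0,k}$ by Lemma \ref{lem:Wrel}. So $\rho(w_{0,k})=W_{0,k}$, which completes the proof of Proposition \ref{prop:gens}.\qed

\begin{remark}
Along the way we have shown that $\Tr(\H)$ acts faithfully on $\sym$ and that $\dim T^+_{n,d}=p(n,d)$. With Lemma \ref{lem:upper}, this recovers a further result of \cite{CLLSS}: the algebra $\bigoplus_n\HH_0(\ah_n^+)$ embeds in $\Tr(\H)\cong\bE^{\bullet,\geq}$, as the subalgebra generated by the $w_{a,b}$ with $a>0$.
\end{remark}

\end{document}
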